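# Two short proofs on Cayley Cartesian powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Dobson, Hujdurović and Wang recently constructed connected non-Cayley graphs whose Cartesian squares are Cayley graphs. They also showed that no Cartesian power of a connected non-Cayley vertex-transitive graph of order $pq$ is Cayley. We give short proofs of both theorems at full strength. For the first we use a new graph made of cliques and two doubled cycles, and obtain a regular group on its square from a linear recurrence. For the second we replace the classification of vertex-transitive graphs of order $pq$ by an argument with one minimal normal subgroup.

## 1. Introduction

Graphs are finite and simple, $\square$ denotes the Cartesian product, and permutations are composed from right to left. We use throughout Sabidussi's criterion [10]: a graph is Cayley if and only if some group of automorphisms acts regularly on its vertices. In particular, a Cartesian product of Cayley graphs is Cayley.

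Dobson, Hujdurović, Imrich and Ortner [3] asked about the converse. The best known results are the two main theorems of Ding, Dobson, Hujdurović and Wang [2, Theorems 1.1 and 1.2].

**Theorem 1.** *Let $p\equiv 3\pmod 4$ be a prime, and let $\ell\ge 3$ be an odd integer coprime to $p$ such that $-1$ is a square modulo $\ell$. Then there is a connected non-Cayley graph $\Gamma$ of order $8p\ell$ and valency $8p+3$ such that $\Gamma\,\square\,\Gamma$ is Cayley.*

**Theorem 2.** *Let $p$ and $q$ be primes, let $\Gamma$ be a connected vertex-transitive graph of order $pq$, and let $n\ge1$. Then $\Gamma^{\square n}$ is Cayley if and only if $\Gamma$ is Cayley.*

To our knowledge, the proofs in [2] are the only previous ones. We give simpler proofs of both theorems, assuming no result of [2] or [3].

**What is new for Theorem 1.** The proof in [2] introduces a seven-generator group of order $32p^2\ell$ and studies complements in it and in its wreath product with $S_2$. It then determines the full automorphism group of a graph generalized from a computer search, and constructs a permutation isomorphism between the two groups. We use a different graph and work directly on its vertices. We need no group presentation, no lemmas on complements, and no determination of the full automorphism group.

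**What is new for Theorem 2.** The proof in [2] is a case analysis based on the classification of vertex-transitive graphs of order $pq$ and of their automorphism groups. It therefore depends on the classification of finite simple groups. Our proof uses no classification. Beyond elementary group theory and Sabidussi's criterion, it needs only Burnside's $p^aq^b$ theorem and the standard description of the automorphisms of a Cartesian product. Both are also used in [2].

**Ideas taken from earlier work.** The arithmetic behind Theorem 1 comes from [2, §§6–7]: a quarter-turn of $\mathbb Z_p^2$ has a square root but no invariant line, and a square root of $-1$ modulo $\ell$ lets a graph enforce that quarter-turn. Our graph is modelled on the generalized Petersen graphs $G(\ell,\rho)$ with $\rho^2\equiv-1\pmod\ell$; see [4].

Lemma 3 below refines the counting argument of [2, Theorem 3.1]; see also [3] and [9, Theorem 1.2]. Burnside's theorem is applied to one case in [2, Theorem 4.4]. The dichotomy in Lemma 4 is a familiar one for imprimitive graphs; compare [1, 7]. The new point is that fixed-point-free elements of both prime orders can be found in a single solvable subgroup, and that this alone forces the graph to be Cayley.

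## 2. Proof of Theorem 1

### 2.1. The graph

Fix an integer $\rho$ with $\rho^2\equiv-1\pmod\ell$, and put
$$m=2p\ell,\qquad M=\mathbb Z_m\times\mathbb Z_2 .$$
For $v=(z,b)\in M$, write $\bar v=z\bmod\ell$.

The vertex set of $\Gamma$ is $\{0,1\}\times M$, and we call the first coordinate the *layer*. Give $(0,v)$ the *colour* $\rho\bar v\in\mathbb Z_\ell$, and give $(1,v)$ the colour $\bar v$. There are two kinds of edges.

- **Clique edges** join any two distinct vertices of the same colour.
- **Rim edges** join $(k,(z,b))$ to $(k,(z\pm1,b'))$, for all $k,z,b,b'$.

Each colour occurs $4p$ times in each layer. Each vertex has four rim neighbours, none of its own colour. So $\Gamma$ has order $4m=8p\ell$ and valency $(8p-1)+4=8p+3$. It is connected, because the rim edges connect each layer and some clique edges join the two layers.

### 2.2. The graph is not Cayley

The ends of a clique edge have at least $8p-2\ge22$ common neighbours. The ends of a rim edge have different colours, so each common neighbour is a rim neighbour of one of them, and there are at most $8$. Hence every automorphism preserves each kind of edge.

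Since $m>4$, two vertices have the same rim neighbours exactly when they lie in the same pair
$$[k,z]=\{(k,(z,0)),\ (k,(z,1))\}.$$
The rim edges arrange these pairs into two $m$-cycles, one for each layer. Thus $\operatorname{Aut}\Gamma$ acts on the disjoint union of these two cycles. The kernel of this action fixes every pair setwise, so it is a $2$-group.

Suppose that $\operatorname{Aut}\Gamma$ has a regular subgroup, and let $H$ be its image in this action. Then $H$ is transitive on the pairs, and $|H|$ is divisible by $p$ but not by $p^2$. An element of odd order in $H$ preserves both cycles and acts on each as a rotation, so any two such elements commute. Therefore
$$P=\{h\in H: h^p=1\}$$
is a normal subgroup of $H$ of order $p$.

Choose $f\in H$ interchanging the two cycles. It has the form
$$f[0,z]=[1,\varepsilon z+a],\qquad f[1,z]=[0,\varepsilon' z+a'],\qquad \varepsilon,\varepsilon'\in\{\pm1\}.$$
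The pairs $[0,z]$ and $[1,\rho z]$ have the same colour, and hence so do their images. Thus
$$\varepsilon z+a\equiv\rho(\varepsilon'\rho z+a')\equiv-\varepsilon' z+\rho a'\pmod\ell\qquad\text{for all }z,$$
which gives $\varepsilon\varepsilon'=-1$.

So $f^2$ acts on each cycle as a reflection, and conjugation by $f^2$ inverts $P$. But conjugation by $f$ acts on $P$ as $h\mapsto h^r$ for some integer $r$. Hence $r^2\equiv-1\pmod p$, contradicting $p\equiv3\pmod4$.

### 2.3. The square is Cayley

**Two copies of $\Gamma$.** Put $c=(p\ell,0)\in M$, so that $\bar c=0$ and $-c=c$. The following permutations preserve the rim edges and permute the colour classes, so they are automorphisms of $\Gamma$.

- **(A)** $(0,v)\mapsto(0,v+u)$ and $(1,v)\mapsto(1,v+w)$, where $u,w\in M$ satisfy $\bar w=\rho\bar u$. This adds $\bar w$ to every colour.
- **(B)** $(0,v)\mapsto(1,v)$ and $(1,v)\mapsto(0,c-v)$. This multiplies every colour by $-\rho$.

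Let $\Delta$ be the disjoint union of two copies of $\Gamma$. Label the vertex $(k,v)$ of copy $i\in\{0,1\}$ by $(2k+i,v)$. Then $\Delta$ has four layers: copy $0$ occupies layers $0,2$ and copy $1$ occupies layers $1,3$.

Regard a vertex of $\Gamma\,\square\,\Gamma$ as a set consisting of one vertex from each copy. Two such sets are adjacent when they share one vertex and their other vertices are adjacent in $\Delta$. So $\operatorname{Aut}\Delta$ acts on $\Gamma\,\square\,\Gamma$ by automorphisms.

Define
$$g(j,v)=(j+1,v)\quad(j=0,1,2),\qquad g(3,v)=(0,c-v).$$
This maps copy $0$ to copy $1$ by the identity, and copy $1$ to copy $0$ by (B). Hence $g\in\operatorname{Aut}\Delta$. Also $g^4(j,v)=(j,c-v)$, so $g$ has order $8$.

**A recurrence.** Since $-1$ is a nonsquare modulo $p$, one of $2,-2$ is a square modulo $p$. By the Chinese remainder theorem, there are integers $s,e$ with
$$(s,e)\equiv(0,1)\pmod 2,\qquad (s,e)\equiv(0,\rho)\pmod \ell,\qquad e^2\equiv1,\ \ s^2\equiv-2e\pmod p .$$
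Let $U$ be the additive group of all sequences $u=(u_j)_{j\ge0}$, with $u_j=(z_j,b_j)\in M$, that satisfy
$$z_{j+2}=s z_{j+1}+e z_j,\qquad b_{j+1}\equiv b_j+z_j\pmod 2. \tag{1}$$
The values $z_0,z_1,b_0$ can be chosen freely and determine $u$, so $|U|=2m^2$. We claim that
$$u_{j+4}=-u_j\qquad\text{for all }u\in U\text{ and }j\ge 0. \tag{2}$$

Indeed, $z_{j+2}\equiv z_j\pmod2$ and $z_{j+2}\equiv\rho z_j\pmod\ell$, so $z_{j+4}\equiv-z_j\pmod{2\ell}$. The same holds modulo $p$, because there the characteristic polynomial of the recurrence divides $X^4+1$:
$$(X^2-sX-e)(X^2+sX-e)=X^4-(s^2+2e)X^2+e^2\equiv X^4+1\pmod p.$$
Finally, $b_{j+4}-b_j\equiv z_j+z_{j+1}+z_{j+2}+z_{j+3}\equiv0\pmod2$. This proves (2).

**The regular group.** For $u\in U$, define
$$t_u(j,v)=(j,v+u_j)\qquad(j=0,1,2,3).$$
Since $\bar u_{j+2}=\rho\bar u_j$, this has the form (A) on each copy. So the maps $t_u$ form a subgroup $T\cong U$ of $\operatorname{Aut}\Delta$. Moreover,
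$$g^{-1}t_ug\,(j,v)=(j,v+u_{j+1})\qquad(j=0,1,2,3),$$
where the case $j=3$ uses $u_4=-u_0$. The shifted sequence $(u_{j+1})_{j\ge0}$ lies in $U$, so $g$ normalizes $T$. Hence $R=T\langle g\rangle$ is a group.

Suppose that $t_ug^i$, with $0\le i<8$, fixes the vertex $\omega=\{(0,0),(1,0)\}$ of $\Gamma\,\square\,\Gamma$. It sends layers $0,1$ to layers $i,i+1$ modulo $4$, so $i=0$ or $i=4$.

- If $i=4$, then $u_0=u_1=c$. Thus $b_0=b_1=0$ while $z_0=p\ell$ is odd, contradicting (1).
- If $i=0$, then $u_0=u_1=0$, so $u=0$.

This shows both that $T\cap\langle g\rangle=1$ and that $\omega$ has trivial stabilizer in $R$. The orbit of $\omega$ therefore has size
$$|R|=8\cdot2m^2=(4m)^2=|V(\Gamma\,\square\,\Gamma)|.$$
So $R$ acts regularly on $\Gamma\,\square\,\Gamma$, and Theorem 1 is proved. ∎

For example, $p=3$, $\ell=5$, $\rho=2$ gives a graph of order $120$ and valency $27$. The recurrence can then be taken to be $z_{j+2}=10z_{j+1}+7z_j$ in $\mathbb Z_{30}$.

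## 3. Proof of Theorem 2

A graph with more than one vertex is *prime* if it is not a Cartesian product of two smaller graphs. We use two textbook theorems.

**Automorphisms of products** [5, Theorem 6.10]. *If $\Gamma_1,\dots,\Gamma_n$ are connected prime graphs, then every automorphism of $\Gamma_1\square\cdots\square\Gamma_n$ has the form*
$$(x_1,\dots,x_n)\mapsto\bigl(\varphi_1(x_{\pi(1)}),\dots,\varphi_n(x_{\pi(n)})\bigr), \tag{3}$$
*where $\pi\in S_n$ and each $\varphi_i:\Gamma_{\pi(i)}\to\Gamma_i$ is an isomorphism.*

**Burnside's theorem** [6, Chapter 7]. *A group of order $p^aq^b$, with $p$ and $q$ prime, is solvable.*

For $G\le\operatorname{Sym}(V)$, let $G\wr S_n$ denote the group of permutations of $V^n$ of the form (3) with all $\varphi_i\in G$.

**Lemma 3.** *Let $V$ be a finite set and $G\le\operatorname{Sym}(V)$. Suppose that $G\wr S_n$ has a regular subgroup for some $n\ge 1$. Then $G$ has a subgroup $L$, of order dividing a power of $|V|$, that contains a fixed-point-free element of order $r$ for every prime $r$ dividing $|V|$.*

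*Proof.* Take $n$ minimal, and let $R\le G\wr S_n$ be regular. We first show that $R$ is transitive on the $n$ coordinates. Otherwise it preserves a proper nonempty set $I$ of coordinates, and so permutes the sets $V^I\times\{y\}$ obtained by prescribing the other coordinates. The stabilizer in $R$ of one such set acts regularly on it. This gives a regular subgroup of $G\wr S_{|I|}$, contrary to minimality.

Let $B=R\cap G^n$, a normal subgroup of $R$, and let $L_i\le G$ be its projection to coordinate $i$. Conjugating $B$ by an element (3) of $R$ gives $L_i=\varphi_iL_{\pi(i)}\varphi_i^{-1}$. Hence all the $L_i$ are conjugate in $G$. Put $L=L_1$; its order divides $|R|=|V|^n$.

Let $r$ be a prime dividing $|V|$. Then $r^n$ divides $|R|$ but not $n!$, since $\sum_{k\ge1}\lfloor n/r^k\rfloor<n$. As $R/B$ embeds in $S_n$, the group $B$ has an element $(\beta_1,\dots,\beta_n)$ of order $r$. This element fixes no point of $V^n$, so some $\beta_i$ fixes no point of $V$. That $\beta_i$ has order $r$, and it has a conjugate in $L$. ∎

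**Lemma 4.** *Let $\Gamma$ be a graph of order $pq$, where $p\ne q$ are primes. Suppose that a solvable group $L\le\operatorname{Aut}\Gamma$ contains fixed-point-free elements of orders $p$ and $q$. Then $\Gamma$ is Cayley.*

*Proof.* Every orbit of $L$ has size divisible by both $p$ and $q$, so $L$ is transitive. A minimal normal subgroup $N$ of $L$ is elementary abelian. Its orbits therefore have a common size, which is a prime power greater than $1$ dividing $pq$. By symmetry, we may assume that $N$ has $q$ orbits of size $p$.

Let $g\in L$ be fixed-point-free of order $q$. It preserves no set of size $p$, so it permutes the orbits of $N$ cyclically. Label them $O_i=g^i(O_0)$, for $i\in\mathbb Z_q$, and let $N_i$ be the kernel of $N$ on $O_i$. Since $N$ is abelian, $|N:N_i|=p$. Since $N_i=g^iN_0g^{-i}$ and $q$ is prime, the subgroups $N_i$ are either all equal or pairwise distinct.

If they are all equal, they fix every vertex and so are trivial. Then $N\langle g\rangle$ is transitive of order $pq$, and hence regular.

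Suppose they are pairwise distinct. For $i\ne j$, the group $N_i$ fixes $O_i$ pointwise and is transitive on $O_j$, and the same holds with $i$ and $j$ exchanged. So between $O_i$ and $O_j$ either all edges are present or none are. Choose $h\in N\setminus N_0$, and let $k$ be the permutation that agrees with $g^ihg^{-i}$ on $O_i$ for each $i$. It preserves each $O_i$ and the edges inside it, so it is an automorphism of $\Gamma$. It commutes with $g$ and acts as a $p$-cycle on each $O_i$. Thus $\langle k,g\rangle$ is abelian and transitive, and hence regular. ∎

*Proof of Theorem 2.* A power of a Cayley graph is Cayley. Conversely, suppose that $\Gamma^{\square n}$ is Cayley, and put $G=\operatorname{Aut}\Gamma$.

Suppose that $p\neq q$ and $\Gamma$ is prime. By (3), $\operatorname{Aut}(\Gamma^{\square n})=G\wr S_n$, so Lemma 3 applies. The subgroup $L$ that it provides is solvable by Burnside's theorem. By Lemma 4, $\Gamma$ is Cayley.

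Suppose that $p\ne q$ and $\Gamma$ is not prime. Then $\Gamma=\Gamma_1\square\Gamma_2$, where the factors are connected prime graphs of orders $p$ and $q$. By (3), $G=\operatorname{Aut}\Gamma_1\times\operatorname{Aut}\Gamma_2$. Both direct factors are transitive of prime degree, so they contain a $p$-cycle and a $q$-cycle respectively. These generate a regular subgroup of $G$.

Finally, if $p=q$, then $\Gamma$ is Cayley by a result of Marušič [8], whose short proof we include. A Sylow $p$-subgroup $P$ of $G$ is transitive, because for a vertex $x$ the index $|G:G_x|=p^2$ divides $|G:P|\,|P:P_x|$. A central element $z\in P$ of order $p$ has $p$ orbits of size $p$, and some $g\in P$ permutes them cyclically. Then $\langle z,g\rangle$ is abelian and transitive, and hence regular. ∎
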